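\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{LocGR}{Local Criterion for Good Reduction}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Special fibers of Galois covers of the open $p$-adic disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corry proved that the special fiber of a Galois branched cover of the open
$p$-adic disc is governed, through the field of norms, by the fibers over a net
of points tending to the boundary. We give a short proof of his theorem. It
rests on one observation: the normalized special fiber and the rings of integers
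of the fibers near the boundary have the same multiplication table, up to any
prescribed order. This treats separable and inseparable reduction together, and
removes the irreducibility and commutativity hypotheses from the theorem. As an
application, we obtain a criterion for good reduction valid for every finite
group.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fix a complete discretely valued field $K$ of characteristic zero, with valuation
ring $R$ and perfect residue field $k$ of characteristic $p$, and put
$D:=\Spec(R[[Z]])$. Our subject is a theorem of Corry (\cite{C}, Theorem 3.1) on
the reduction of a $G$-Galois branched cover $Y\rightarrow D$ for which $Y$ is
normal and the special fiber $Y_k$ is reduced. We give a short proof of a
somewhat stronger statement (Theorem \ref{Main}).

The theorem is formulated in terms of a Lubin-Tate extension $L|K$ and a
uniformizer $\pi=(\pi_E)_E$ of its field of norms $X_K(L)$. This uniformizer
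identifies $k((z))$ with $X_K(L)$, and its components are points of the disc, over
which the cover has fibers $Y_E$ of characteristic zero. Corry proves three
things. If the special fiber is generically separable, then the function field of
each of its components is obtained from $Y_E$ by the field of norms functor, for a
cofinal set of $E$. If $Y_k$ is irreducible, then it is inseparable exactly when
the differents of the $Y_E$ tend to infinity. If $G$ is abelian, then $Y_E$
eventually has at least as many components as $Y_k$. We will see that the second
assertion holds without irreducibility, and that the third holds for every $G$,
with equality.

The only earlier proof known to us is Corry's. It is modeled on Wintenberger's
proof that the field of norms functor is essentially surjective \cite{W}. One lifts
a defining polynomial, compares the discriminants of its specializations,
approximates their roots in various fields of norms, extracts a convergent subnet,
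and applies Krasner's Lemma in both directions. The other two assertions need
further arguments with intermediate covers.

We lift a basis of the normalization of $Y_k$ instead. Near the boundary, the
specialized basis spans a ring with almost the same multiplication table, and this
ring is the full ring of integers of $Y_E$, because regularity can be tested modulo
the square of a maximal ideal (Lemma \ref{Lattice}). No discriminant enters, so
separability plays no role. The second and third assertions follow at once, and the
first comes down to one application of Hensel's Lemma at a single level $E$. From
the theory of the field of norms we use only the construction and its
functoriality.

Several of the ideas involved are older. The comparison of local fields through
truncations of their valuation rings is due to Krasner and Deligne \cite{D}; see
Keating \cite{Ke} and Hattori \cite{H} for its relation to fields of norms and to
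perfectoid spaces. In equal characteristic, Zhukov \cite{Z}, following a program
of Deligne, studies how the ramification of a cover of a surface along a curve is
determined by a jet of the curve, and Lemma \ref{Lattice} is in the same spirit. We
use no results from these four papers. From \cite{C} we keep the choice of the
cofinal set, and the remark that a multiple of a uniformizer of $R$ with a fixed
denominator becomes negligible near the boundary. Lemma \ref{Disjoint} is a variant
of \cite{W}, Lemme 3.2.5.4 and Proposition 3.3.2, and is proved in full below.

Corry's motivation was the local lifting problem for Galois covers of curves
\cite{GM}, and in particular the Oort Conjecture that cyclic covers lift to
characteristic zero. That conjecture has since been proved by Obus and Wewers
\cite{OW} and Pop \cite{P}.

Section \ref{sec:FieldofNorms} collects what we need about the field of norms.
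The theorem is stated and proved in section \ref{sec:MT}, and section
\ref{sec:GoodReduction} applies it to good reduction.

\subsection{Notation}
\label{sec:notation}

For a complete discretely valued field $F$ with perfect residue field, we write:
\begin{itemize}
\item[-] $R_F$, $\mathfrak{m}_F$ and $\nu_F$ for its valuation ring, maximal ideal
and normalized valuation;
\item[-] $G_F$ for its absolute Galois group, and $G_F^u$ for the ramification
subgroups in the upper numbering;
\item[-] $\Lambda_r(F):=R_F/\mathfrak{m}_F^r$ for the truncation of order $r\ge 1$;
\item[-] $i_F(\sigma):=\min_{x\in R_F}\nu_F(\sigma x-x)$ for an automorphism
$\sigma$ of $R_F$. This is $\infty$ exactly when $\sigma$ acts trivially.
\end{itemize}
If $F|F_0$ is finite Galois with group $\Delta$, then
$\Delta_u=\{\sigma \mid i_F(\sigma)\ge u+1\}$, so the function $i_F$ determines the
ramification filtration in both numberings. It also gives the degree of the
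different, by Hilbert's formula (\cite{S}, IV.1, Prop.~4):
\begin{equation}\label{Hilbert}
\nu_F(\mc{D}(F|F_0))=\sum_{1\ne\sigma\in\Delta}i_F(\sigma).
\end{equation}
An isomorphism $\Lambda_r(F)\cong\Lambda_r(F')$ respects the powers of the maximal
ideals, and so preserves $\min\{\nu(x),r\}$. If it commutes with the action of a
group $\Delta$ on both fields, it follows that
\begin{equation}\label{Trunc}
\min\{i_F(\sigma),r\}=\min\{i_{F'}(\sigma),r\}\qquad\text{for all }\sigma\in\Delta.
\end{equation}

\section{The Field of Norms}
\label{sec:FieldofNorms}

\subsection{Arithmetically profinite extensions}

A subextension $L|K$ of $K^{sep}|K$ is \emph{arithmetically profinite} (APF) when
all the subgroups $G_K^uG_L\subset G_K$ are open. Every finite extension of such an
$L$ is again APF over $K$ (\cite{W}, 1.2.3). The finite subextensions of $L|K$ form
a directed set $\mc{E}_{L|K}$, to which limits over $E$ and the words ``$E$ large''
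refer. For $E\in\mc{E}_{L|K}$ put
$$
i(L|E):=\sup\{u\ge -1 \mid G_E^uG_L=G_E\}.
$$
If $L|K$ is infinite and APF, then $i(L|E)\rightarrow\infty$ (\cite{W}, Lemme
2.2.3.1).

\subsubsection{Lubin-Tate extensions}\label{LT}

Let $H|\mathbb{Q}_p$ be finite with residue field $\mathbb{F}_q$, and let $K$ be the
completion of an unramified algebraic extension of $H$. Thus $k$ is algebraic over
$\mathbb{F}_q$. Given a Lubin-Tate formal group for a uniformizer $\varpi$ of $H$,
let $L^m$ be the field generated over $K$ by its $\varpi^m$-torsion points. As in
\cite{C}, we call $L:=\bigcup_mL^m$ a Lubin-Tate extension of $K$. It is infinite,
totally ramified and APF, its maximal tame subextension is $L^1$, and
$[L^m:L^1]=q^{m-1}$ (see \cite{N}, Chapter V).

\subsection{The field of norms}

Let $L|K$ be any infinite APF extension. The elements of $X_K(L)$ are the
norm-compatible families $\alpha=(\alpha_E)_{E\in\mc{E}_{L|K}}$ with
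$\alpha_E\in E$. They form a complete discretely valued field of characteristic
$p$, whose ring structure is described by the following basic fact.

\begin{prop}[\cite{W}, Th\'eor\`eme 2.1.3, Proposition 2.3.1, Remarque 2.3.3.1]
\label{Projection}
Let $E\in\mc{E}_{L|K}$ and $1\le r\le\lceil\frac{p-1}{p}i(L|E)\rceil$. Then
$\alpha\mapsto\alpha_E$ induces a ring isomorphism
$\Lambda_r(X_K(L))\cong\Lambda_r(E)$. In particular, this is so whenever
$i(L|E)\ge 2r$.
\end{prop}

We also need functoriality (\cite{W}, 3.1.1 and 3.1.2). If $M|L$ is finite Galois,
then $X_{L|K}(M):=X_K(M)$ is a Galois extension of $X_K(L)$, and the functor
identifies its group with $\Gal(M|L)$. Suppose that $M=LE'$, where $E'|E$ is finite
Galois and linearly disjoint from $L|E$. Then by the definition of the functor, the
inclusion and the Galois action satisfy
\begin{equation}\label{Functor}
\alpha_{E'}=\alpha_E\quad(\alpha\in X_K(L)),\qquad
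(\sigma\beta)_{E'}=\sigma(\beta_{E'})\quad(\beta\in X_K(M),\ \sigma\in\Gal(M|L)).
\end{equation}
The union $X_{L|K}(K^{sep})$ of the fields $X_K(M)$ is a separable closure of
$X_K(L)$ (\cite{W}, 3.2.2). This last fact serves only to phrase Theorem \ref{Main}
as in \cite{C}: we will directly construct an isomorphism between the two Galois
extensions that the theorem asserts to be equal.

\begin{lem}\label{Disjoint}
Let $r\ge 1$ and $E\in\mc{E}_{L|K}$ satisfy $i(L|E)>2r$, and let $E'|E$ be a finite
Galois extension whose different has degree less than $r$. Put $X':=X_K(LE')$. Then
$E'|E$ and $L|E$ are linearly disjoint, and $\beta\mapsto\beta_{E'}$ induces an
isomorphism $\Lambda_r(X')\cong\Lambda_r(E')$. The isomorphism
$$
\Gal(X'|X_K(L))\cong\Gal(LE'|L)\cong\Gal(E'|E)
$$
preserves the ramification filtrations.
\end{lem}

\begin{proof}
Write $\Delta=\Gal(E'|E)$ and $u=2r$, and let $\psi=\psi_{E'|E}$ be the inverse
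Herbrand function, so that $\psi(u)\ge u$. By (\ref{Hilbert}) we have
$i_{E'}(\sigma)<r$ for $\sigma\ne 1$. Hence $\Delta^u=\Delta_{\psi(u)}$ is trivial,
that is, $G_E^u\subset G_{E'}$. By the usual rule for restricting the upper
filtration to a subgroup (\cite{S}, IV, Props.~2 and 15),
$$
G_E^u=G_E^u\cap G_{E'}=G_{E'}^{\psi(u)}\subset G_{E'}^u.
$$
Now $G_E=G_E^uG_L$, since $u<i(L|E)$. This gives $G_E=G_{E'}G_L$, which is the linear
disjointness. Intersecting with $G_{E'}$, it also gives
$$
G_{E'}=G_E^u\,(G_L\cap G_{E'})\subset G_{E'}^uG_{LE'}.
$$
So $i(LE'|E')\ge 2r$, and Proposition \ref{Projection} for $LE'|K$ yields
$\Lambda_r(X')\cong\Lambda_r(E')$. This map is equivariant by (\ref{Functor}). As
$i_{E'}(\sigma)<r$ for $\sigma\ne1$, formula (\ref{Trunc}) shows that
$i_{X'}=i_{E'}$.
\end{proof}

\subsection{Connection with the open $p$-adic disc}\label{Disc}

From now on $L|K$ is a Lubin-Tate extension and $\pi=(\pi_E)_E$ is a uniformizer of
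$X_K(L)$. The residue field $k$ embeds in $X_K(L)$ by the rule
\begin{equation}\label{Constants}
a_E=\bigl[a^{1/[E:L^1]}\bigr]\qquad(a\in k,\ E\supset L^1),
\end{equation}
where the outer brackets denote the Teichm\"uller representative (\cite{W}, 2.1).
Setting $z=\pi$, we identify $k((z))$ with $X_K(L)$. Each $\pi_E$ is a uniformizer
of $E$, and the map $R[[Z]]\rightarrow E$, $Z\mapsto\pi_E$, defines a point $x^E$ of
the generic fiber $D_K$ with residue field $E$.

Since $\nu_E(\varpi)=[E:K]$, for $r\le[E:K]$ the ring $\Lambda_r(E)$ is an algebra
over $R/\varpi R=k$, with basis $1,\pi_E,\dots,\pi_E^{r-1}$. So there is an
isomorphism of $k$-algebras
\begin{equation}\label{Base}
k[[z]]/(z^r)\xrightarrow{\ \sim\ }R_E/(\pi_E^r),\qquad z\mapsto\pi_E.
\end{equation}
It differs from the map of Proposition \ref{Projection} by the power of Frobenius in
(\ref{Constants}). This is the only reason for the cofinal set in the theorem below.

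\section{The Main Theorem}
\label{sec:MT}

Let $G$ be a finite group of order $N$, and $Y=\Spec(\mc{A})\rightarrow D$ a normal
$G$-Galois branched cover. That is, $\mc{A}$ is the integral closure of $R[[Z]]$ in a
$G$-Galois extension of its fraction field. Being normal of dimension two, $\mc{A}$
is Cohen-Macaulay, hence free of rank $N$ over the regular local ring $R[[Z]]$. We
assume that the special fiber is reduced, and use the following notation:
\begin{itemize}
\item[-] $\mc{A}_s:=\mc{A}/\varpi\mc{A}$ is the ring of the special fiber
$Y_k\rightarrow D_k=\Spec(k[[z]])$;
\item[-] its total ring of fractions $\mc{F}_s:=\mc{A}_s[1/z]$ is a product of $n_s$
fields, each isomorphic to one finite normal extension $\mc{K}$ of $k((z))$;
\item[-] $\mc{F}_E:=\mc{A}\otimes_{R[[Z]]}E$ is the ring of the fiber $Y_E$ over
$x^E$;
\item[-] when $Y_E$ is reduced, as it is for $E$ large, $\mc{F}_E$ is a product of
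$n_E$ fields, each isomorphic to one Galois extension $E'\subset K^{sep}$ of $E$, and
we put $L_E:=LE'$;
\item[-] $d_E:=\nu_{E'}(\mc{D}(E'|E))$, and
$d_s:=\nu_{\mc{K}}(\mc{D}(\mc{K}|k((z))))$ if $\mc{K}|k((z))$ is separable.
\end{itemize}

\begin{thm}\label{Main}
For a normal $G$-Galois branched cover $Y\rightarrow D$ with reduced special fiber,
the following hold.
\begin{enumerate}
\item Suppose that $Y_k\rightarrow D_k$ is generically separable. Then $n_E=n_s$ and
$d_E=d_s$ for all large $E$. Furthermore, there is an integer $l>0$ such that every
large $E$ in the cofinal set $\mc{C}_Y:=\{L^m\mid m\equiv 1\bmod l\}$ satisfies
$$
\mc{K}=X_{L|K}(L_E)\quad\text{inside}\quad X_K(L)^{sep}=X_{L|K}(K^{sep}).
$$
For such $E$, the functor $X_{L|K}(-)$ identifies $\Gal(E'|E)$ with
$\Gal(\mc{K}|X_K(L))$, together with their ramification filtrations.
\item We have $d_E\rightarrow\infty$ exactly when $Y_k\rightarrow D_k$ is
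generically inseparable.
\item In all cases $n_E=n_s$ for $E$ large. Thus $Y_k$ is irreducible exactly when
$Y_E$ is irreducible for $E$ large.
\end{enumerate}
\end{thm}

\begin{rem}
This contains Theorem 3.1 of \cite{C}. There the cover is also assumed to be regular,
part 2 is stated for irreducible $Y_k$, and part 3 is the inequality $n_s\le n_E$ for
abelian $G$. As in \cite{C}, the proof shows that one may take $l=t$ when $k$ has
$q^t$ elements.
\end{rem}

The proof uses two arguments. The first is standard, and the second is the main point
of the paper.

\subsection{The Counting Argument}\label{CArg}

The group $G$ is transitive on the primes of $\mc{A}$ over any given prime of
$R[[Z]]$. Each residue field extension is normal, and the decomposition group
$\Delta$ surjects onto its automorphism group (\cite{B}, V.2.2, Theorem 2). If the
fiber is reduced and has $n$ points, then the residue degree and the order of $\Delta$
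both equal $N/n$. Therefore \emph{$\Delta$ acts faithfully on the residue field if and
only if the residue extension is separable, and in that case $\Delta$ is its Galois
group}. This applies to $\mc{F}_s$, which is the fiber over the prime $(\varpi)$, and
to every reduced $\mc{F}_E$.

\subsection{The Lattice Argument}\label{LArg}

Let $\mc{B}_s$ be the integral closure of $k[[z]]$ in $\mc{F}_s$, and $\mc{B}_E$ that
of $R_E$ in $\mc{F}_E$. The ring $\mc{B}_s$ is a product of $n_s$ copies of
$R_{\mc{K}}$. Since $k[[z]]$ is complete, $\mc{B}_s$ is free of rank $N$ over it,
whether or not $\mc{K}$ is separable (\cite{S}, II.2, Prop.~3). By the theory of
elementary divisors, $\mc{B}_s$ has a basis $b_1,\dots,b_N$ such that
$z^{c_1}b_1,\dots,z^{c_N}b_N$ is a basis of $\mc{A}_s$, for some integers $c_i\ge0$.
Put $c:=\max_ic_i$.

\begin{lem}\label{Lattice}
If $r\ge 2$ and $[E:K]\ge r+2c$, then $Y_E$ is reduced, and \emph{(\ref{Base})}
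extends to a $G$-equivariant ring isomorphism
$$
\mc{B}_s/z^r\mc{B}_s\cong\mc{B}_E/\pi_E^r\mc{B}_E.
$$
\end{lem}

\begin{proof}
Lift each $z^{c_i}b_i$ to $a_i\in\mc{A}$. By Nakayama's Lemma the $a_i$ form a basis of
$\mc{A}$ over $R[[Z]]$. So the elements $\xi_i:=Z^{-c_i}a_i$ form a basis of
$\mc{A}[1/Z]$ over $R[[Z]][1/Z]$. This basis reduces to $(b_i)$ modulo $\varpi$, and
it specializes at $Z=\pi_E$ to an $E$-basis of $\mc{F}_E$. Let
$\mc{B}\subset\mc{F}_E$ be the $R_E$-span of the specialized basis.

Let $h$ be any coordinate, in the basis $(\xi_i)$, of one of the elements
$$
1,\qquad \xi_i\xi_j,\qquad \sigma\xi_i\quad(\sigma\in G).
$$
These elements lie in $Z^{-2c}\mc{A}$, so $h=\sum_{n\ge-2c}h_nZ^n$ with $h_n\in R$.
The reduction $\overline{h}$ modulo $\varpi$ is the corresponding coordinate for the
basis $(b_i)$ of the $G$-stable ring $\mc{B}_s$, so it lies in $k[[z]]$. Hence
$\varpi$ divides $h_n$ for $n<0$, and for these $n$,
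$$
\nu_E(h_n\pi_E^n)\ge[E:K]-2c\ge r.
$$
Thus $h(\pi_E)$ lies in $R_E$, and its class modulo $\pi_E^r$ is the image of
$\overline{h}$ under (\ref{Base}). The first fact says that $\mc{B}$ is a $G$-stable
subring of $\mc{F}_E$. The second says that matching the two bases gives a
$G$-equivariant ring isomorphism
$\mc{B}_s/z^r\mc{B}_s\cong\mc{B}/\pi_E^r\mc{B}$.

It remains to see that $\mc{B}=\mc{B}_E$. As $\mc{B}$ is finite over the complete ring
$R_E$, it is the product of its localizations at its maximal ideals $\mathfrak{n}$,
each of which contains $\pi_E$. Every ideal of $\mc{B}_s$ is principal, so
$\mathfrak{n}$ is principal modulo $\pi_E^r$. But $\pi_E^r\in\mathfrak{n}^2$, so
$\mathfrak{n}\mc{B}_{\mathfrak{n}}$ is principal by Nakayama's Lemma. It is not
nilpotent, since it contains the non-zero-divisor $\pi_E$. Hence
$\mc{B}_{\mathfrak{n}}$ is a discrete valuation ring (\cite{S}, I.2, Prop.~2). It
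follows that $\mc{F}_E=\mc{B}[1/\pi_E]$ is a product of fields, in which $\mc{B}$ is
integrally closed.
\end{proof}

\medskip
\noindent
\emph{Proof of Theorem \ref{Main}.} Let $r\ge2$ and $[E:K]\ge r+2c$. The isomorphism
of Lemma \ref{Lattice} matches the local factors of its two sides, so
\begin{equation}\label{Components}
n_E=n_s.
\end{equation}
Fix a factor $\mc{K}$ of $\mc{F}_s$, with decomposition group $\Delta\subset G$, and
identify $E'$ with the matching factor of $\mc{F}_E$. By equivariance its
decomposition group is also $\Delta$, so $\Delta=\Gal(E'|E)$ by the Counting Argument.
Dividing the matching local factors by the $r$th powers of their maximal ideals, we
get a $\Delta$-equivariant isomorphism of $k$-algebras
\begin{equation}\label{Local}
\Lambda_r(\mc{K})\xrightarrow{\ \sim\ }\Lambda_r(E'),\qquad z\mapsto\pi_E.
\end{equation}
Since $r$ can be taken arbitrarily large as $E$ grows, (\ref{Trunc}) shows that
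$i_{E'}(\sigma)\rightarrow i_{\mc{K}}(\sigma)$ for each $\sigma\in\Delta$. By
(\ref{Hilbert}),
\begin{equation}\label{Limit}
\lim_Ed_E=\sum_{1\ne\sigma\in\Delta}i_{\mc{K}}(\sigma)
\quad\text{in }\mathbb{Z}_{\ge0}\cup\{\infty\}.
\end{equation}

\medskip
\noindent
\emph{Proof of part 1.} Here $\Delta=\Gal(\mc{K}|k((z)))$ by the Counting Argument, so
the sum in (\ref{Limit}) is $d_s$. Thus $d_E=d_s$ and $n_E=n_s$ for $E$ large.

Choose $\chi\in R_{\mc{K}}$ generating $\mc{K}$ over $k((z))$, with minimal polynomial
$f\in k[[z]][T]$. Put $\delta:=\nu_{\mc{K}}(f'(\chi))<\infty$, and fix an integer
$r>\max\{1,2\delta,d_s\}$. Only finitely many elements of $k$ occur in $f$ modulo
$z^r$. Choose $l$ so that they all lie in $\mathbb{F}_{q^l}$.

Let $E\in\mc{C}_Y$ be so large that $[E:K]\ge r+2c$, $i(L|E)>2r$ and $d_E=d_s$. Then
Lemma \ref{Disjoint} applies to $E'|E$. Writing $X':=X_{L|K}(L_E)$ and combining that
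lemma with (\ref{Local}), we obtain a ring isomorphism
$$
\theta:\Lambda_r(\mc{K})\cong\Lambda_r(E')\cong\Lambda_r(X').
$$
By (\ref{Functor}) and (\ref{Constants}), it satisfies $\theta(z)=z$ and
$\theta(a)=a^{[E:L^1]}$ for $a\in k$. As $[E:L^1]$ is a power of $q^l$, the map
$\theta$ fixes the coefficients of $f$. So any lift $y\in R_{X'}$ of $\theta(\chi)$
satisfies
$$
\nu_{X'}(f(y))\ge r>2\delta=2\nu_{X'}(f'(y)).
$$
By Hensel's Lemma $f$ has a root in $X'$, so $\mc{K}$ embeds in $X'$ over $X_K(L)$.
Both are Galois extensions of $X_K(L)$ of degree $|\Delta|$, so they are the same
subfield of $X_K(L)^{sep}$. The statement on Galois groups and ramification filtrations
is now the last assertion of Lemma \ref{Disjoint}.

\medskip
\noindent
\emph{Proof of part 2.} The sum in (\ref{Limit}) is infinite exactly when some
$\sigma\ne1$ in $\Delta$ acts trivially on $\mc{K}$. By the Counting Argument, this
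happens exactly when $\mc{K}|k((z))$ is inseparable.

\medskip
\noindent
\emph{Proof of part 3.} This is (\ref{Components}). \qed

\begin{rem}
The equality $\mc{K}=X_{L|K}(L_E)$ can fail for arbitrarily large $E$ outside
$\mc{C}_Y$. Take $k=\mathbb{F}_{q^2}$, $n=q^2-1$, a generator $a$ of $k^*$, and the
cover $T^n=[a]Z$, so that $\mc{K}=k((z))(\sqrt[n]{az})$. For $E=L^m$ with $m$ large and
even we have $\theta(az)=a^qz$, and the argument above produces an $n$th root of $a^qz$
in $X_{L|K}(L_E)$. There is no such root in $\mc{K}$, because $a^{q-1}$ is not an $n$th
power in its residue field $k$.
\end{rem}

\section{A Criterion for Good Reduction}
\label{sec:GoodReduction}

Corry deduces from his theorem a criterion for an abelian cover to have good reduction
(\cite{C}, Proposition 4.1). With Theorem \ref{Main}, his deduction gives a criterion
for all finite groups. We keep the notation of section \ref{sec:MT}, take
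$k=\overline{\mathbb{F}}_p$, and write $d_\eta$ for the degree of the different of the
generic fiber $Y_K\rightarrow D_K$. We use the following case of a known result.

\begin{LocGR}[\cite{K}, section 5; \cite{GM}, 3.4]
Suppose that $Y_k$ is integral and generically separable over $D_k$. Then
$d_\eta=d_s+2\dim_k(\mc{B}_s/\mc{A}_s)$, and the equality $d_\eta=d_s$ implies
$\mc{A}\cong R[[T]]$.
\end{LocGR}

\begin{prop}
Let $G$ be any finite group, and $Y\rightarrow D$ a normal $G$-Galois branched cover
with reduced special fiber. The following are equivalent:
\begin{enumerate}
\item $\mc{A}\cong R[[T]]$ as an $R$-algebra, and $Y_k\rightarrow D_k$ is generically
separable;
\item for a cofinal set of $E\in\mc{E}_{L|K}$, the fiber $Y_E$ is integral and
$d_E=d_\eta$.
\end{enumerate}
When they hold, the function field of $Y_k$ is $X_{L|K}(L_E)$ for all large
$E\in\mc{C}_Y$.
\end{prop}

\begin{proof}
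Under the first condition, $\mc{A}_s=\mc{B}_s$ is a domain. So $n_s=1$, and
$d_s=d_\eta$ by the Local Criterion. Part 1 of Theorem \ref{Main} then gives the second
condition and the final assertion. Under the second condition, $Y_k$ is irreducible by
part 3 and generically separable by part 2. Part 1 gives $d_s=d_\eta$, and the Local
Criterion gives $\mc{A}\cong R[[T]]$.
\end{proof}

\end{document}
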